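\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\z}{\mathfrak z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fu}{\mathfrak u}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\bY}{\mathbf Y}
\newcommand{\cY}{\mathcal Y}
\newcommand{\F}{\mathrm F}
\newcommand{\Nm}{\mathrm N}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}
\title{The centre of a modular shifted Yangian of arbitrary type}
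\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brundan and Topley described the centre of the dominantly shifted Yangians of $\gl_n$ in characteristic $p$. We extend their theorem to every simple Lie algebra, every shift and every prime. The centre is always a polynomial algebra, generated by a Harish-Chandra centre and a $p$-centre, and the shifted Yangian is a free module over it. The algebras are obtained from a $\Z$-form with a PBW basis, constructed uniformly in the type. For $p>3$ they are given by Drinfeld's presentation.
\end{abstract}

\maketitle

\section{Introduction}

Drinfeld \cite{D} attached a Yangian to each simple Lie algebra. Shifted Yangians were introduced for $\gl_n$ in \cite{BK2}, for dominant coweights in all types in \cite{KWWY}, and for arbitrary coweights in \cite{BFN,FKPRW}. Over a field $\kk$ of characteristic $p>0$ these algebras acquire a large centre. Brundan and Topley \cite[Theorem 5.11]{BT} computed it for the dominantly shifted Yangians $Y_n(\sigma)$ of $\gl_n$. It is a polynomial algebra, generated by a Harish-Chandra centre and a $p$-centre, and $Y_n(\sigma)$ is free over it. They also treated the Yangian $SY_n$ of $\mathfrak{sl}_n$ when $p\nmid n$. Their results underlie the theory of restricted shifted Yangians \cite{GT}.

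Later work has concerned classical types. Chang and Hu described the centre of $Y_n(\sigma)$ by parabolic generators \cite{CH1}, and determined the centres of the unshifted Yangians of types $B$ and $D$ \cite{CH2}. For $p>3$, Chang, Hu and Hu proved that the $p$th powers of the Lyndon root vectors are central in types $A,B,D$, and conjectured this in type $C$ \cite{CHH1}. They then constructed divided power forms over $\Z[\frac12]$ and studied restricted Yangians in all classical types \cite{CHH2}. The descriptions of the centre in these papers rest on an RTT presentation of the whole algebra.

Here we remove the restrictions on the type, the shift and the prime. Let $\mu$ be any coweight. We also allow a set $J$ of nodes at which an extra Cartan current is adjoined: $J=\varnothing$ gives the shifted Yangian of the simple Lie algebra, and $J=\{1\}$ in type $A$ gives that of $\gl_n$. We construct a $\Z$-form with a PBW basis and reduce it to a $\kk$-algebra $Y_{\mu,J}$. Our main result, Theorem~\ref{main}, says that $Z(Y_{\mu,J})$ is a polynomial algebra. Its generators come in families indexed by $r\ge0$:
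\begin{itemize}
\item one for each root $\beta$, with leading term $(x_\beta t^r)^{p_\beta}$;
\item one for each vector $h$ in a basis of the central part $\z$ of the Cartan subalgebra, with leading term $ht^r$;
\item one for each $h$ in a basis of a complement to $\z$, with leading term $(ht^r)^p-ht^{pr}$.
\end{itemize}
Moreover, $Y_{\mu,J}$ is free over its centre. This contains the theorem of \cite{BT}. As far as we know, it is new in all exceptional types, for all non-dominant shifts, for all non-zero shifts outside type $A$, in characteristic $2$ outside type $A$, and for $SY_n$ when $p\mid n$. We claim no priority for unshifted Yangians of classical type with $p>3$ and $p\nmid n$.

Small primes need some comment. For $p>3$ we prove that $Y_{\mu,J}$ is defined by Drinfeld's relations; for $p\le3$ we give no presentation. The exponent $p_\beta$ is $p$, except for long roots when $p=2$ in types $B,C,F$ or $p=3$ in type $G$, where it is $1$. This parallels quantum groups at roots of unity. In those cases the underlying Lie algebra is not Chevalley's, since its long root vectors have been multiplied by $p$. Section~\ref{special} shows that Chevalley's normalization of the generators cannot be used there.

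The proofs use the RTT presentation only in rank one, where we rely on \cite{BT}. Everything else comes from the adjoint action of the Kostant $\Z$-form. Sections 2 and 3 collect facts about power series and current algebras. Section 4 constructs the unshifted $\Z$-form, adapting the argument of Serre's theorem. In section 5, a lowest weight argument shows that the rank one central elements are central in the whole algebra. Section 6 passes to arbitrary shifts and proves the main theorem. Section 7 treats presentations and special cases.

\vspace{2mm}\noindent
{\bf General conventions.}
The field $\kk$ is arbitrary of characteristic $p>0$. Let $\Phi$ be an irreducible root system with simple roots $\{\alpha_i\}_{i\in I}$, where $I$ is totally ordered. Short roots have square length $2$. Put
$$
d_\beta:=(\beta,\beta)/2,\qquad d_i:=d_{\alpha_i},\qquad b_{i,j}:=(\alpha_i,\alpha_j)=d_ia_{i,j}.
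$$
Let $p_\beta:=1$ if $p\mid d_\beta$ and $p_\beta:=p$ otherwise, and write $p_i:=p_{\alpha_i}$. We fix $J\subseteq I$ and $\mu=(\mu_i)\in\Z^I$. Filtrations are ascending, with $\F_{-1}=0$.

Let $\{e_\beta,h_i\}$ be a Chevalley basis, $e_i:=e_{\alpha_i}$ and $f_i:=e_{-\alpha_i}$. The Kostant form $U_\Z$ is generated by the divided powers $e_i^{(n)},f_i^{(n)}$, and has the usual subrings $U_\Z^\pm,U_\Z^0$. Its adjoint action is denoted by a dot. On an integrable $U_\Z$-module, the \emph{Tits operators} $\exp(e_i)\exp(-f_i)\exp(e_i)$ permute the weight spaces according to the Weyl group.

\section{Power series}

\subsection{Null elements}
Set $c_{i,i}:=d_i$, $c_{i,j}:=b_{i,j}$ for $i<j$, and $c_{i,j}:=0$ for $i>j$. Thus $c_{i,j}+c_{j,i}=b_{i,j}$. Let $\Lambda$ be the free $\Z[q^{\pm1}]$-module with basis $\{\eta_i\}_{i\in I}\cup\{\eps_k\}_{k\in J}$; it will index the Cartan currents. For $j\in I$, define a linear map $\psi_j:\Lambda\to\Z[q^{\pm1}]$ by
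$$
\psi_j(\eta_i):=q^{c_{j,i}}-q^{-c_{i,j}},\qquad \psi_j(\eps_k):=\delta_{j,k}(1-q^{d_k}).
$$
Since $d_j\mid b_{i,j}$, all values of $\psi_j$ are divisible by $1-q^{d_j}$. If $\psi_j(\lambda)=\sum_m n_mq^m$, put
$$
g_{j,\lambda}(z):=\prod_m(z+m)^{n_m}.
$$
Call $\lambda$ \emph{null} if $q^p-1$ divides every $\psi_j(\lambda)$. In that case every $g_{j,\lambda}$ is $1$ modulo $p$. For example, $(1+q+\dots+q^{p-1})\lambda$ is always null.

Let $\bar\lambda$ be the image of $\lambda$ in $\h_\Z:=\Lambda/(q-1)\Lambda$, and let $\alpha_j(\bar\lambda)$ be the value of $\psi_j(\lambda)/(q-1)$ at $q=1$. So $\alpha_j(\bar\eta_i)=b_{i,j}$ and $\alpha_j(\bar\eps_k)=-\delta_{j,k}d_k$. Let $\z\subseteq\h_\Z/p\h_\Z$ be the common kernel of the $\alpha_j$.

\begin{Lemma}\label{null}
Every element of $\z$ is the image of a null element of $\Lambda$.
\end{Lemma}

\begin{proof}
Let $\zeta$ be a primitive complex $p$th root of unity. Call $f\in\Z[q^{\pm1}]$ \emph{good} if $p\mid f(1)$ implies $f(\zeta)=0$. Products of good elements are good, and so is $[m]:=(q^m-1)/(q-1)$ for $m\in\Z$. Let $\Psi$ be the matrix of $(\psi_j/(q-1))_{j\in I}$. Row $\eta_i$ has entries $q^{-c_{i,j}}[b_{i,j}]$, and row $\eps_k$ has one non-zero entry $-[d_k]$. We claim that all minors of $\Psi$ are good.

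Expanding along the rows $\eps_k$, we may assume that only rows $\eta_i$ occur. A non-zero term of such a minor is a bijection from its rows to its columns which fixes each node or moves it to a neighbour. The Dynkin diagram is a tree, so the net number of nodes crossing each edge is the same for all terms. Hence the minor is, up to sign, a product of entries and a principal minor. It remains to treat the principal minor of a connected subdiagram.

If $p\mid d_i$ for one of its nodes, that row vanishes at $\zeta$. Otherwise we may assume that $p$ divides the determinant of its Cartan matrix. Then the subdiagram is $A_m$ with $p\mid m+1$, or $D_m$ or $E_7$ with $p=2$, or $E_6$ with $p=3$. Its $d_i$ are all equal, and replacing $\zeta$ by $\zeta^{d_i}$ reduces to $d_i=1$. The minor for $A_m$ is $1+q^{-1}+\dots+q^{-m}$, which vanishes at $\zeta$ when $p\mid m+1$. In the other cases two of the three arms therefore have vanishing minors. Expanding at the branch node, each term contains one of these two as a factor. This proves the claim.

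As $\Z[\zeta]/(\zeta-1)=\mathbb F_p$, the claim shows that $\Psi(\zeta)$ has the same rank as its reduction modulo $\zeta-1$. Its kernel in $\Lambda\otimes_{\Z[q^{\pm1}]}\Z[\zeta]$ is a direct summand, so it maps onto $\z$. Any lift to $\Lambda$ of an element of this kernel is null.
\end{proof}

\subsection{Norms}
Let $X(u)=1+\sum_{r\ge0}X_ru^{-r-1}$, where the $X_r\in\F_r$ are commuting elements of a filtered $\kk$-algebra. Define the \emph{norm}
$$
\Nm X(u):=X(u)X(u-1)\cdots X(u-p+1),
$$
and let $(\Nm X)_r$ be its $u^{-p(r+1)}$-coefficient.

\begin{Lemma}\label{norm}
We have $(\Nm X)_r\equiv X_r^p-X_{pr}\pmod{\F_{pr-1}}$. Every coefficient of $\Nm X(u)-1$ is a linear combination of the $(\Nm X)_r$.
\end{Lemma}

\begin{proof}
The first statement is \cite[Lemma 2.9]{BT}. The second holds because $\Nm X(u)$ is invariant under $u\mapsto u+1$, hence is a power series in $(u^p-u)^{-1}$.
\end{proof}

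\section{The current algebra}

\subsection{A lattice and its contraction}
Let $\g_\Q$ be the split simple Lie algebra of $\Phi$, extended by commuting elements $\bar\eps_k$ $(k\in J)$ which act on $e_\beta$ by $\beta(\bar\eps_k)$ and commute with the $h_i$. Identify $\bar\eta_i$ with $d_ih_i$, and put $x_\beta:=d_\beta e_\beta$. Let $\n^\pm_\Z$ be spanned by the $x_\beta$ with $\pm\beta>0$, and set
$$
\g_\Z:=\n^-_\Z\oplus\h_\Z\oplus\n_\Z^+.
$$
If $\gamma,\gamma'$ are short roots whose sum is a longer root, then
\begin{equation}\label{short}
[x_\gamma,x_{\gamma'}]=\pm x_{\gamma+\gamma'}.
\end{equation}
It follows that $\g_\Z$ is a Lie ring. This normalization is that of the Drinfeld--Gavarini form \cite[Appendix A]{FT}. We write $\g,\h,\n^\pm$ for the base changes to $\kk$. If $p$ divides no $d_i$ and $J=\varnothing$, then $\g$ is the Chevalley algebra.

Let $\fa$ be the contraction of $\g$ in which $[\n^+,\n^-]=0$ and the brackets on $\h\oplus\n^\pm$ are unchanged.

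\begin{Lemma}\label{centrea}
Exclude the case $\Phi=A_1$, $p=2$, $J=\varnothing$. Then the centre of $\fa$ is contained in the span of $\z$ and the $x_\beta$ with $p\mid d_\beta$.
\end{Lemma}

\begin{proof}
The centre is graded by the root lattice, and its weight zero part is spanned by $\z$. Suppose $p\nmid d_\beta$. For each root $\gamma$, the element $d_\gamma h_\gamma\in\h_\Z$ acts on $x_\beta$ by $(\beta,\gamma)$. Some $(\beta,\gamma)$ is prime to $p$, unless $p=2$ and $\beta$ is a short root of $B_n$ with $n\ge1$. For $n\ge2$, apply (\ref{short}) to $\beta$ and another short root of the same sign. For $n=1$ we have $J\neq\varnothing$, and $\bar\eps_1$ acts on $x_\beta$ by $\pm1$.
\end{proof}

\subsection{Symmetric invariants}
The next argument is that of \cite[Lemma 3.2]{BT}.

\begin{Lemma}\label{inv}
Let $\mathfrak l$ be a finite-dimensional Lie algebra over $\kk$ with centre $\mathfrak c$, and let $\{y_a\}$ be a basis of a complement to $\mathfrak c$. Then $S(\mathfrak l[t])^{\mathfrak l[t]}$ is generated by $\mathfrak c[t]$ and the elements $(y_at^r)^p$.
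\end{Lemma}

\begin{proof}
Let $f$ be an invariant involving only powers $t^r$ with $r<s$. For $y\in\mathfrak l$,
$$
0=\ad(yt^s)f=\sum_{a,\,r<s}\frac{\partial f}{\partial(y_at^r)}\,[y,y_a]t^{r+s}.
$$
The variables of degree $\ge s$ do not occur in $f$, and the maps $\ad y_a$ are linearly independent. So all these partial derivatives vanish, and $f$ has the required form. The converse is clear.
\end{proof}

Suppose that an algebra is filtered with associated graded algebra $U(\mathfrak L)$. The \emph{symbol} of a non-zero element $y$ is the top component of $\gr y$ for the PBW filtration. It lies in $S(\mathfrak L)$. Symbols are multiplicative, and central elements have invariant symbols. Induction on the pair of degrees gives the following principle. If elements of a subalgebra have algebraically independent symbols, and these generate an algebra containing the symbols of all its elements, then they freely generate the subalgebra.

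\section{Modular Yangians}

\subsection{The rational form}\label{rational}
Let $\bY_{\mu,J}$ be the $\Q$-algebra with generators $E_{i,r},F_{i,r},H_{i,r},D_{k,r}$ $(i\in I,\ k\in J,\ r\ge0)$ and the relations below. Put $H_{i,-1}=D_{k,-1}:=1$ and $H_{i,r}:=0$ for $r<-1$. For each of these families write $X(u):=\sum_rX_ru^{-r-1}$. The $H_{i,r}$ and $D_{k,r}$ all commute. Define $K_\lambda(u)=1+\sum_{r\ge0}K_{\lambda,r}u^{-r-1}$ for $\lambda\in\Lambda$ by
$$
K_{\eta_i}=H_i,\qquad K_{\eps_k}=D_k,\qquad K_{\lambda+\lambda'}=K_\lambda K_{\lambda'},\qquad K_{q\lambda}(u)=K_\lambda(u+1).
$$
For a polynomial $f=\sum f_rx^r$, write $E_j\langle f\rangle:=\sum f_rE_{j,r}$, and likewise for $F_j$. Rational functions of $u-x$ are expanded in $u^{-1}$. The remaining relations are
\begin{gather}
K_\lambda(u)E_j\langle f\rangle=E_j\langle g_{j,\lambda}(u-x)f\rangle K_\lambda(u),\label{KE}\\
[E_{i,r},F_{j,s}]=\delta_{i,j}d_iH_{i,r+s+\mu_i},\label{EF}\\
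[E_{i,r+1},E_{j,s}]-[E_{i,r},E_{j,s+1}]=c_{i,j}E_{i,r}E_{j,s}+c_{j,i}E_{j,s}E_{i,r},\label{EE}\\
\operatorname{Sym}_{r_1,\dots,r_m}[E_{i,r_1},\dots,[E_{i,r_m},E_{j,s}]\cdots]=0\qquad(i\neq j,\ m=1-a_{i,j}),\label{Serre}
\end{gather}
together with their images under the anti-involution $\tau$ that swaps $E_{i,r}$ with $F_{i,r}$ and fixes the other generators.

For $J=\varnothing$ this is the usual shifted Yangian with $\hbar=1$. To see this, rescale the generators and translate $u$ and $x$ at each node by a suitable half-integer, so as to replace each $c_{i,j}$ by $b_{i,j}/2$. For general $J$ it is the smash product of that algebra with the polynomial bialgebra $\Q[D_{k,r}]$ in which the $D_k(u)$ are group-like. Indeed, the substitutions $E_k\langle f\rangle\mapsto E_k\langle gf\rangle$, $F_k\langle f\rangle\mapsto F_k\langle g^{-1}f\rangle$ preserve the relations and commute with each other.

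Let $\bY^+,\bY^-,\bY^0$ be generated by the $E$'s, the $F$'s and the remaining generators. We use the following forms of the PBW theorem; see \cite{L}, \cite[Appendix B]{FT}, \cite[Corollary 3.15]{FKPRW} and \cite[\S\S2.1--2.2]{HZ}. They extend at once to the smash product.
\begin{itemize}
\item[(P1)] Multiplication $\bY^-\otimes\bY^0\otimes\bY^+\to\bY_{\mu,J}$ is bijective. The algebra $\bY^0$ is polynomial on its generators, and $\bY^+$ is defined by (\ref{EE})--(\ref{Serre}). So the algebras $\bY^0\bY^+$ and $\bY^-\bY^0$ do not depend on $\mu$.
\item[(P2)] For $\mu=0$, give each generator $X_r$ degree $r$. Then $\gr\bY_{0,J}=U(\g_\Q[t])$ and $\gr\bY^\pm=U(\n_\Q^\pm[t])$. The elements $E_{i,r},F_{i,r},K_{\lambda,r}$ have images $x_{\alpha_i}t^r,x_{-\alpha_i}t^r,\bar\lambda t^r$.
\end{itemize}

\emph{Until the end of section 5 we take $\mu=0$ and $J=I$}, and write $\bY:=\bY_{0,I}$. It contains $\g_\Q$, with $e_i=E_{i,0}/d_i$ and $f_i=F_{i,0}/d_i$. By (P2), it is an integrable $U_\Z$-module.

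\subsection{Rank one}
Fix $k\in I$, and consider the matrix of series
$$
T(u):=\begin{pmatrix}D_k(u)&-D_k(u)E_k(u)\\-F_k(u)D_k(u)&H_k(u)D_k(u)+F_k(u)D_k(u)E_k(u)\end{pmatrix}.
$$
The series $D_k(-d_ku)$, $(H_kD_k)(-d_ku)$, $-E_k(-d_ku)$ and $-F_k(-d_ku)$ satisfy the Drinfeld relations for the Gauss factors of the Yangian $Y_2$ of $\gl_2$; see \cite[Theorem 5.2]{BK1} or \cite[Theorem 4.3]{BT}. Hence $T(-d_ku)$ satisfies the RTT relations of $Y_2$, that is,
\begin{equation}\label{RTT}
(u-v)[T_{a,b}(u),T_{c,d}(v)]=-d_k\big(T_{c,b}(u)T_{a,d}(v)-T_{c,b}(v)T_{a,d}(u)\big).
\end{equation}
The $u^{-1}$-coefficients of $T_{1,2}(-d_ku)$ and $T_{2,1}(-d_ku)$ are $e_k$ and $f_k$. So the corresponding group $SL_2$ acts on $T(u)$ through conjugation by constant matrices.

For $\lambda\in\Lambda$, write $\psi_k(\lambda)=\phi\cdot(1-q^{d_k})$ and $\lambda':=\lambda-\phi\eps_k$. Then
\begin{equation}\label{factor}
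K_\lambda=K_{\lambda'}K_{\phi\eps_k},\qquad\text{and $K_{\lambda'}$ commutes with all $E_{k,r}$ and $F_{k,r}$.}
\end{equation}

\begin{Lemma}\label{rankone}
Let $X_r$ be one of $E_{k,r},F_{k,r},H_{i,r},D_{i,r}$. Then $e_k^{(n)}\cdot X_r$ and $f_k^{(n)}\cdot X_r$ are integer combinations of generators of degree $r$ and of products of generators of total degree $<r$.
\end{Lemma}

\begin{proof}
Consider the possibly infinite integer combinations of products of the series $E_i,F_i,H_i-1,D_i-1$, with arguments in $u+\Z$. They form a ring $R$, closed under inverting series with constant term $1$. The $u^{-r-1}$-coefficient of an element of $R$ has the required form, since a product of $m$ of the series contributes in degree at most $r+1-m$.

The operators $\exp(s\ad e_k)$ and $\exp(s\ad f_k)$ send the entries of $T(u)$ to $\Z[s]$-combinations of those entries. Solving for the Gauss factors, they send $D_k,E_k,F_k,H_k$ into $R[[s]]$. By (\ref{factor}) the same holds for every $K_\lambda$.
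\end{proof}

\subsection{The integral form}
Let $V_r\subset\F_r\bY$ be the $U_\Z$-submodule generated by the generators of degree $r$. Let $L_d$ be the sum of the products $V_{r_1}\cdots V_{r_m}$ with $m\ge0$ and $r_1+\dots+r_m\le d$. This is again a $U_\Z$-submodule, and $L_{-1}=0$.

\begin{Lemma}\label{V}
The map $\gr_r$ induces an isomorphism $\overline V:=(V_r+L_{r-1})/L_{r-1}\to\g_\Z t^r$. Moreover, $\n_\Z^+=\sum_iU_\Z^+\cdot x_{\alpha_i}$.
\end{Lemma}

\begin{proof}
We adapt the proof of Serre's theorem \cite[\S18.3]{H}. Let $v_i^+,v_i^-\in\overline V$ be the classes of $E_{i,r},F_{i,r}$. Let $\overline V{}^0$ be the span of the classes of the $H_{i,r},D_{i,r}$, and put $\overline V{}^\pm:=\sum_iU_\Z^\pm v_i^\pm$. By Lemma~\ref{rankone}, $\Z v_k^-+\overline V{}^0+\Z v_k^+$ is stable under all $e_k^{(n)}$ and $f_k^{(n)}$. Also $f_k^{(n)}v_i^+=e_k^{(n)}v_i^-=0$ for $i\neq k$ and $n>0$.

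Thus $S_k:=\Z v_k^-+\overline V{}^0+\sum_i\Z v_i^+$ is stable under the $f_k^{(n)}$, and
$$
U_\Z^+S_k=\Z v_k^-+\overline V{}^0+\overline V{}^+.
$$
The latter is stable under the $f_k^{(n)}$ too, because $f_k^{(n)}U^+_\Z\subseteq\sum_bU_\Z^+U_\Z^0f_k^{(b)}$. Together with the symmetric statement, this gives $\overline V=\overline V{}^-+\overline V{}^0+\overline V{}^+$.

Consequently no weight of $\overline V$ involves simple roots with both signs. The set of weights is stable under the Weyl group, so each non-zero weight is conjugate to some $m\alpha_i$ with $m\geq 1$. The $m\alpha_i$-weight space is $\Z e_i^{(m-1)}v_i^+$, which is zero for $m>1$. The equivariant map $\gr_r$ sends $\overline V{}^0$ isomorphically to $\h_\Z t^r$, and $\Z v_i^+$ isomorphically to $\Z x_{\alpha_i}t^r$. Applying Tits operators finishes the proof.
\end{proof}

\begin{Lemma}\label{VV}
We have $[V_r,V_s]\subseteq V_{r+s}+L_{r+s-1}$.
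\end{Lemma}

\begin{proof}
By Lemma~\ref{V}, the commutator induces a $U_\Z$-linear map
$$
\g_\Z\otimes\g_\Z\to\bY/(V_{r+s}+L_{r+s-1}).
$$
It kills $\h_\Z\otimes\h_\Z$, and by (\ref{KE}) it kills $\h_\Z\otimes x_{\alpha_j}$. Using Tits operators, it kills $\h_\Z\otimes\g_\Z$. The set of $y$ such that $y\otimes\g_\Z$ is killed is a $U_\Z$-submodule. It contains $\h_\Z$, hence $e_k\cdot\bar\eps_k=x_{\alpha_k}$ for every $k$, hence all of $\g_\Z$.
\end{proof}

\begin{Theorem}\label{PBW}
The subring $\cY:=\bigcup_dL_d$ is stable under $U_\Z$ and $\tau$, and $\gr\cY=U(\g_\Z[t])$. Ordered monomials in any lifts to $\cY$ of a homogeneous basis of $\g_\Z[t]$ form a $\Z$-basis of $\cY$.
\end{Theorem}

\begin{proof}
Stability is clear. Choose lifts in the $V_r$. By the last two lemmas and induction on degree and length, $L_d$ is spanned by their ordered monomials of degree $\le d$. These are independent by (P2). This identifies $\gr\cY$, and the statement for arbitrary lifts follows.
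\end{proof}

We now choose root vectors. On $\n_\Z^+$ the operator $e_i^{(n)}$ vanishes for $n>3$, and also for $n>1$ if $d_i>1$. Call the other divided powers \emph{admissible}. By Lemma~\ref{V}, for $\beta>0$ we can write $x_\beta$ as an integer combination of terms $e_{i_1}^{(n_1)}\cdots e_{i_l}^{(n_l)}\cdot x_{\alpha_j}$ of weight $\beta$ with admissible factors. If $d_\beta>1$ we use a single term with $d_j>1$. This is possible since then $x_\beta=\pm e_i^{(n)}\cdot x_{s_i\beta}$ whenever $n=(\beta,\alpha_i)/d_i>0$ and $\beta\ne\alpha_i$. Using the same coefficients $c$, set
\begin{equation}\label{rootvec}
E_{\beta,r}:=\sum c\;e_{i_1}^{(n_1)}\cdots e_{i_l}^{(n_l)}\cdot E_{j,r},\qquad F_{\beta,r}:=\tau(E_{\beta,r}).
\end{equation}
These lie in $\cY^+:=\cY\cap\bY^+$ and $\cY^-:=\cY\cap\bY^-$, and lift $x_\beta t^r$ and $\pm x_{-\beta}t^r$. Their ordered monomials give bases of $\cY^\pm$. We have $\cY=\cY^-\otimes\cY^0\otimes\cY^+$, where $\cY^0:=\Z[H_{i,r},D_{i,r}]$.

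The \emph{modular Yangian} is $Y:=\cY\otimes\kk=Y^-\otimes Y^0\otimes Y^+$. It contains $\g$, and $\gr Y=U(\g[t])$.

\section{Central elements of the modular Yangian}

\subsection{Rank one elements}
Let $A^0\subseteq Y^0$ be generated by the coefficients of all $K_\lambda(u)$ with $\lambda$ null. By (\ref{KE}), it commutes with all $E_{j,r}$ and $F_{j,r}$. For $k\in I$, let $A_k^+$ be generated by the $E_{k,r}^{p_k}$, and let $A_k^-:=\tau(A_k^+)$. Let $A_k^0$ be generated by the coefficients of $D_k,H_k$ if $p\mid d_k$, and by those of $\Nm D_k,\Nm H_k$ otherwise. In both cases $A_k^0\subseteq A^0$. Finally, let $A$ be the subalgebra generated by $A^0$ and all $A_k^\pm$.

\begin{Lemma}\label{A}
For each $k\in I$ the following hold.
\begin{enumerate}
\item $A_k:=A_k^-A_k^0A_k^+$ is a subalgebra commuting with the coefficients of $E_k,F_k,H_k,D_k$. It is stable under all $e_k^{(n)}$ and $f_k^{(n)}$.
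\item The operators $e_k^{(n)}$ and $f_k^{(n)}$ map $A^0$ into $A$.
\item $A$ commutes with $Y^0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) If $p\mid d_k$, then $A_k$ is generated by the coefficients of $T(u)$, and these commute by (\ref{RTT}).

If $p\nmid d_k$, then (\ref{RTT}) gives an $SL_2$-equivariant homomorphism to $Y$ from the Yangian $Y_2$ over $\kk$. By \cite[Theorems 5.8 and 5.11]{BT}, the $p$-centre $Z_p(Y_2)$ is generated by the coefficients of the norms of the two diagonal Gauss factors and by the $p$th powers of the off-diagonal generators. These elements are central in $Y_n$ for all $n\ge2$. The image of $Z_p(Y_2)$ is $A_k$, so it remains to see that $Z_p(Y_2)$ is $SL_2$-stable. In fact $Z_p(Y_2)=Y_2\cap Z(Y_3)$. By Lemma~\ref{inv} for $\gl_3$, the symbol of an element of this intersection is a polynomial in $p$th powers of elements of $\gl_2[t]$, and such symbols are accounted for by $Z_p(Y_2)$.

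(2) Apply (\ref{factor}) to a null $\lambda$. Then $\phi\eps_k$ and $\lambda'$ are null. The coefficients of $K_{\lambda'}$ are $SL_2$-invariant and lie in $A^0$. Those of $K_{\phi\eps_k}$ lie in $A_k^0$. This is clear if $p\mid d_k$; otherwise $1+q+\dots+q^{p-1}$ divides $\phi$, so that $K_{\phi\eps_k}$ is an integer power of $\Nm D_k$. Now use (1).

(3) This follows from (1) and (\ref{factor}).
\end{proof}

\subsection{Centrality}
The next theorem is the key step. Its proof needs no computation with the Serre relations.

\begin{Theorem}\label{central}
The subalgebra $A$ is central in $Y$.
\end{Theorem}

\begin{proof}
First, $Y$ is generated by $Y^0$ and $\g$. To see this, it is enough to check that $\h[t]$ and $\g$ generate $\g[t]$. Applying Tits operators to the $\bar\eps_k$ gives, for each root $\beta$, an $h\in\h_\Z$ with $\beta(h)=d_\beta$. This produces $x_\beta t^r$ when $p\nmid d_\beta$. The other roots are sums of two short roots, and (\ref{short}) applies.

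By Lemma~\ref{A}(3) and the symmetry $\tau$, it suffices to show that $x_\beta$ commutes with $A$ for $\beta>0$. We use induction on the height of $\beta$.

Let $z$ belong to $A^0$ or to some $A_k^-$. If $\beta$ is simple, then $[x_\beta,z]=0$ by (\ref{KE}), (\ref{EF}) and Lemma~\ref{A}(1). Otherwise $x_\beta$ is a combination of elements $e_i^{(n)}\cdot x_\gamma$, with $\gamma>0$ of smaller height. We have
\begin{equation}\label{leib}
[e_i^{(n)}\cdot y,z]=\sum_{a+b=n}(-1)^be_i^{(a)}\cdot[y,e_i^{(b)}\cdot z].
\end{equation}
Each $e_i^{(b)}\cdot z$ lies in $A$: this is Lemma~\ref{A}, together with the fact that $e_i^{(b)}$ kills $A_k^-$ for $i\ne k$ and $b>0$. So $[x_\beta,z]=0$ by induction.

Now let $z\in A_k^+$ have weight $m\alpha_k$. We show that $X:=[x_\beta,z]$ vanishes, by a second induction on $m$. We may assume that $m>0$ and $\beta\neq\alpha_k$. For $i\in I$ and $n>0$,
$$
f_i^{(n)}\cdot X=[x_\beta,f_i^{(n)}\cdot z]+\sum_{a=1}^n[f_i^{(a)}\cdot x_\beta,\,f_i^{(n-a)}\cdot z].
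$$
If $i\ne k$, then $f_i^{(n)}\cdot z=0$. If $i=k$, then $f_k^{(n)}\cdot z$ lies in $A_k^-A_k^0A_k^+$. Its components in $Y^+$ have weights less than $m\alpha_k$, because $\ad f_k$ preserves $\bY^-\bY^0$ and maps $\bY^+$ into $\bY^0\bY^+$. So the first term vanishes, by the previous paragraph and the induction on $m$.

In the sum, each $f_i^{(n-a)}\cdot z$ lies in $A$. If $\beta\neq\alpha_i$, then $f_i^{(a)}\cdot x_\beta$ is zero or a multiple of a positive root vector of smaller height, so the sum vanishes. If $\beta=\alpha_i$, then $i\neq k$ and only the term $a=n$ remains. It vanishes because $z$ commutes with $\h$ and $F_{i,0}$.

Thus $X$ is killed by all $f_i^{(n)}$ with $n>0$. Its weight $\nu=\beta+m\alpha_k$ is a non-empty sum of simple roots, so $(\nu,\alpha_i)>0$ for some $i$. But $Y$ is a rational module for the $i$th copy of $SL_2$. In such a module, a non-zero weight vector fixed by the lower unitriangular subgroup has non-positive weight \cite[II.2]{J}. Hence $X=0$.
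\end{proof}

\subsection{Higher root elements}
By (\ref{leib}), the centre of $Y$ is $U_\Z$-stable. For $\beta>0$, use the expression (\ref{rootvec}) to define
\begin{equation}\label{P}
P^+_{\beta,r}:=\begin{cases}E_{\beta,r}&\text{if $p\mid d_\beta$,}\\
\sum c\;e_{i_1}^{(pn_1)}\cdots e_{i_l}^{(pn_l)}\cdot\big(E_{j,r}^p\big)&\text{otherwise,}\end{cases}
\qquad P^-_{\beta,r}:=\tau(P^+_{\beta,r}).
\end{equation}

\begin{Corollary}\label{higher}
The element $P^\pm_{\beta,r}$ lies in $Z(Y)\cap Y^\pm$. Up to sign, its symbol is $(x_{\pm\beta}t^r)^{p_\beta}$.
\end{Corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{central}, recalling that $d_j=d_\beta$ in (\ref{rootvec}) when $p\mid d_\beta$. For the second, note that $e_i^{(pn)}\cdot(y^p)=(e_i^{(n)}\cdot y)^p$ in $S(\n^+[t])$, and that $c^p=c$ in $\kk$ for $c\in\Z$.
\end{proof}

\section{Centres of shifted Yangians}

\subsection{The modular shifted Yangian}
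Now let $\mu$ and $J$ be arbitrary, and fix an integer $M>\max_i|\mu_i|$. Using (P1), define
$$
\cY_{\mu,J}:=\cY^-\cdot\Z[H_{i,r},D_{k,r}\mid i\in I,k\in J,r\ge0]\cdot\cY^+\subset\bY_{\mu,J}.
$$
It has a $\Z$-basis of ordered monomials in the $F_{\beta,r},H_{i,r},D_{k,r},E_{\beta,r}$. Put $Y_{\mu,J}:=\cY_{\mu,J}\otimes\kk$.

\begin{Theorem}\label{shifted}
The lattice $\cY_{\mu,J}$ is a subring. The elements $P^\pm_{\beta,r}$, and the coefficients of $K_\lambda(u)$ for null $\lambda\in\Lambda$, are central in $Y_{\mu,J}$.
\end{Theorem}

\begin{proof}
Since $\cY_{\mu,J}=\cY_{\mu,I}\cap\bY_{\mu,J}$, we may assume $J=I$. The algebras $\bY^0\bY^+$ and $\bY^-\bY^0$ do not depend on $\mu$. In view of $\tau$ and section 5, it suffices to prove that $\cY^+\cY^-\subseteq\cY_{\mu,I}$, and that $P^+_{\beta,r}$ commutes with $Y^-$ in $Y_{\mu,I}$. We use a variant of the shift homomorphisms of \cite{FKPRW}.

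Let $\sigma$ be the endomorphism $F_{i,s}\mapsto F_{i,s+M}$ of $\bY^-$. We claim that $\sigma(F_{\beta,r})\in\cY^-$. This element is obtained from elements $F_{j,r+M}$ by applying admissible divided powers of the operators $\ad(F_{i,M}/d_i)$. So it is enough to show that these divided powers preserve $\cY$.

If $d_i>1$, then $F_{i,M}$ is central modulo the prime $d_i$ by Theorem~\ref{central}, as required. If $d_i=1$, the same theorem shows that $F_{i,M}^l$ is central modulo $l$ for $l=2,3$. Since $(\ad y)^l\equiv\ad(y^l)\pmod l$, we get $(\ad F_{i,M})^2\cY\subseteq2\cY$ and $(\ad F_{i,M})^3\cY\subseteq6\cY$. This proves the claim. Note that $\sigma(F_{\beta,r})$ lifts $\pm x_{-\beta}t^{r+M\hgt\beta}$. By Theorem~\ref{PBW}, these elements extend to a system of PBW generators for $\cY$.

Let $\widehat\bY$ be the $\Q$-algebra generated by the $E_{i,r},F_{i,r}$ and commuting elements $G_{i,m}$ $(m\ge-1)$, with the following relations. We impose (\ref{KE}) for $\lambda=\eta_i$, with $G_i(u):=\sum_mG_{i,m}u^{-m-1}$ in place of $H_i(u)$. We impose (\ref{EE}), (\ref{Serre}), the $\tau$-images of all of these, and
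$$
[E_{i,r},F_{j,s}]=\delta_{i,j}d_iG_{i,r+s+M}.
$$
Let $z_i$ $(i\in I)$ be central indeterminates. There are homomorphisms fixing the $E_{i,r}$ and given by
\begin{align*}
\iota&:\widehat\bY\to\bY[z_i\mid i\in I],&F_{i,s}&\mapsto z_iF_{i,s+M},&G_i(u)&\mapsto z_iH_i(u),\\
\pi&:\widehat\bY\to\bY_{\mu,I},&F_{i,s}&\mapsto F_{i,s},&G_i(u)&\mapsto u^{\mu_i-M}H_i(u).
\end{align*}

The algebra $\widehat\bY$ is spanned by the products $y^-Gy^+$, where $y^\pm$ is a PBW monomial in $\cY^\pm$ and $G$ is a monomial in the $G_{i,m}$. Let $\widehat\cY$ be their $\Z$-span. By the claim, $\iota$ sends these products to distinct members of a $\Z$-basis of $\cY[z_i]$. Therefore
$$
\widehat\cY=\iota^{-1}(\cY[z_i]),\qquad p\widehat\cY=\iota^{-1}(p\cY[z_i]).
$$
The first equality shows that $\widehat\cY$ is a ring. The second, with Corollary~\ref{higher}, shows that a lift of $P^+_{\beta,r}$ to $\cY^+$ commutes with $\cY^-$ modulo $p\widehat\cY$. Since $\pi(\widehat\cY)\subseteq\cY_{\mu,I}$, applying $\pi$ gives both assertions.
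\end{proof}

\subsection{A filtration}
The filtration in (P2) does not extend to non-dominant $\mu$. Instead, filter $\bY_{\mu,J}$ by giving $E_{i,r}$ degree $r+M$ and each other generator $X_r$ degree $r$. Give $\cY_{\mu,J}$ and $Y_{\mu,J}$ the induced filtrations.

\begin{Lemma}\label{gr}
We have $\gr Y_{\mu,J}=U(\fa[t])$. The elements $P^\pm_{\beta,r}$ have the symbols given in Corollary~\ref{higher}.
\end{Lemma}

\begin{proof}
Relation (\ref{KE}) does not raise degrees, and the right hand side of (\ref{EF}) has degree less than $r+s+M$. So any word in the generators can be rewritten in $\bY^-\bY^0\bY^+$ without raising its degree. By (P1) and (P2), the ordered monomials of degree $\le d$ form a basis of $\F_d$. On each weight space of $\bY^0\bY^+$ and $\bY^-\bY^0$ the filtration is a translate of the one in (P2), while $\gr\bY^+$ commutes with $\gr\bY^-$. The lemma follows, since the ordered monomials are a $\Z$-basis of $\cY_{\mu,J}$.
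\end{proof}

\subsection{Main Theorem}
Let $m:=\dim\z$ and $m':=|I|+|J|$. By Lemma~\ref{null}, we can choose $\lambda_1,\dots,\lambda_{m'}\in\Lambda$ whose images form a basis of $\h$, such that $\lambda_1,\dots,\lambda_m$ are null and give a basis of $\z$. Put
$$
C_{a,r}:=K_{\lambda_a,r},\qquad B_{a,r}:=(\Nm K_{\lambda_a})_r.
$$
Define the \emph{Harish-Chandra centre} $Z_\HC$ to be the subalgebra of $Y_{\mu,J}$ generated by the $C_{a,r}$ with $a\le m$. In general it depends on the chosen lifts. Define the \emph{$p$-centre} $Z_p$ to be the subalgebra generated by the $P^\pm_{\beta,r}$ and the coefficients of all $\Nm H_i$ and $\Nm D_k$. Both subalgebras are central by Theorem~\ref{shifted}.

\begin{Theorem}\label{main}
For every $\Phi$, $\mu$, $J$ and $p$, the centre $Z(Y_{\mu,J})$ is generated by $Z_\HC$ and $Z_p$. More precisely, with $r\ge0$ and $\beta>0$ throughout:
\begin{enumerate}
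\item $Z_\HC$ is freely generated by the $C_{a,r}$ with $a\le m$;
\item $Z_p$ is freely generated by the $P^\pm_{\beta,r}$ and the $B_{a,r}$ with $a\le m'$;
\item $Z(Y_{\mu,J})$ is freely generated by
$$
\{C_{a,r}\mid a\le m\}\cup\{B_{a,r}\mid a>m\}\cup\{P^+_{\beta,r},P^-_{\beta,r}\};
$$
\item $Z_\HC\cap Z_p$ is freely generated by the $B_{a,r}$ with $a\le m$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The symbols of $C_{a,r}$, $B_{a,r}$ and $P^\pm_{\beta,r}$ are, up to sign,
\begin{equation}\label{symbols}
\bar\lambda_at^r,\qquad(\bar\lambda_at^r)^p,\qquad(x_{\pm\beta}t^r)^{p_\beta},
\end{equation}
by Lemmas~\ref{norm} and \ref{gr}. So each of the four lists is algebraically independent. This proves (1).

By Lemma~\ref{norm}, $Z_p$ is freely generated by the $(\Nm H_i)_r$, $(\Nm D_k)_r$ and $P^\pm_{\beta,r}$. Each $\Nm K_\lambda$ is a product of integer powers of the $\Nm H_i$ and $\Nm D_k$, so $B_{a,r}\in Z_p$. The symbols of the $B_{a,r}$ generate the same algebra as those of the $(\Nm H_i)_r$ and $(\Nm D_k)_r$. This proves (2).

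For (3), first exclude the case $\Phi=A_1$, $p=2$, $J=\varnothing$. By Lemmas~\ref{centrea} and \ref{inv}, every invariant in $S(\fa[t])$ is a polynomial in the symbols of the listed elements. So these elements generate the centre.

In the excluded case, $\eta_1$ is null. Dropping the node from the notation, the listed elements generate the central subalgebra $\kk[H_r,E_r^2,F_r^2]$. Refilter by giving $E_r$ and $F_r$ degree $r+M$, and $H_r$ degree $r-\mu+2M$. By (\ref{EE}) over $\Q$, the commutator $[E_r,E_s]$ is an integer combination of products $E_aE_b$ with $a+b=r+s-1$. So the associated graded algebra is the enveloping algebra of the Lie algebra whose only non-zero brackets are $[E_r,F_s]=H_{r+s+\mu}$ for $r+s+\mu\ge0$. Bracketing a symmetric invariant with $F_s$ and $E_s$ for large $s$, as in Lemma~\ref{inv}, shows that its derivatives in all $E_r$ and $F_r$ vanish. Hence (3) holds here as well.

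Finally, let $Z'$ be generated by the $P^\pm_{\beta,r}$ and the $B_{a,r}$ with $a>m$. Then $Z(Y_{\mu,J})=Z_\HC\otimes Z'$ by (3), and $Z_p=\kk[B_{a,r}\mid a\le m]\otimes Z'$ by (2). The first factor of $Z_p$ lies in $Z_\HC$, so (4) follows.
\end{proof}

\begin{Corollary}\label{free}
The algebra $Y_{\mu,J}$ is free over its centre. A basis is given by the ordered monomials, with all exponents less than $p$, in the $C_{a,r}$ with $a>m$ and the $E_{\beta,r},F_{\beta,r}$ with $p\nmid d_\beta$.
\end{Corollary}

\begin{proof}
By (\ref{symbols}), the symbols of these monomials form a basis of $S(\fa[t])$ over the algebra generated by the symbols of the elements in Theorem~\ref{main}(3).
\end{proof}

In particular, the centre is the same subspace of $Y^-\otimes Y^0\otimes Y^+$ for all $\mu$. The $P^\pm_{\beta,r}$ generate its intersection with $Y^\pm$, so $Z_p$ does not depend on the choices made in (\ref{rootvec}).

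\section{Presentations and special cases}

\subsection{The Drinfeld presentation}
Outside type $A$, we still have to compare $Y_{\mu,J}$ with the algebra defined by generators and relations over $\kk$.

\begin{Theorem}\label{pres}
If $p>3$, then $Y_{\mu,J}$ is the $\kk$-algebra with the generators and relations of \S\ref{rational}.
\end{Theorem}

\begin{proof}
The presented algebra maps onto $Y_{\mu,J}$, since the denominators in (\ref{rootvec}) involve only $2$ and $3$. It is the product of its negative, Cartan and positive parts, so it suffices to prove injectivity on the positive part. Let $\mathfrak L$ be the Lie algebra generated by elements $y_{i,r}$ subject to
$$
[y_{i,r+1},y_{j,s}]=[y_{i,r},y_{j,s+1}],\qquad(\ad y_{i,0})^{1-a_{i,j}}y_{j,s}=0\quad(i\ne j).
$$
Passing to associated graded algebras, it suffices to show that the surjection $\mathfrak L\to\n^+[t]$ is injective.

The first relation gives $[y_{j,r},y_{j,s}]=0$. It also shows that the weight space of $\alpha_k+n\alpha_j$, for $k\ne j$, is spanned by the $(\ad y_{j,0})^ny_{k,s}$. So the map is injective in the weights $n\alpha_j$ and $\alpha_k+n\alpha_j$. Suppose that $\nu$ is a weight of minimal height in its kernel. The five-term exact sequence gives $H_2(\n^+[t])_\nu\ne0$.

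Choose $j$ with $(\nu,\alpha_j)>0$, and write $\n^+=\kk e_j\ltimes\fu$, with $\fu$ spanned by the other root vectors. The weights of $H_1(\fu[t])$ have the form $\alpha_k+n\alpha_j$. Thus in the Hochschild--Serre spectral sequence for the ideal $\fu[t]$, only the coinvariants of $H_2(\fu[t])$ can contribute to $H_2(\n^+[t])_\nu$. We get a contradiction once we show that $e_j$ maps onto every positive weight space of the rational $SL_2$-module $H_2(\fu[t])$.

This property holds for any rational module whose weights are less than $p$, since it holds for the composition factors. The weights of $\bigwedge^2\fu[t]$ are at most $4$, unless $\Phi=G_2$ and $\alpha_j$ is short. In that case $\fu=V\oplus\kk$, where $V$ is the simple module of highest weight $3$. Grade by the coefficient of the long simple root. Outside degree $2$, the weights of $H_2(\fu[t])$ are at most $3$. The degree $2$ part is the kernel of the bracket $\bigwedge^2(V[t])\to\kk[t]$, which is a split surjection as $p>3$. So it is a summand of a sum of copies of $V\otimes V$. Finally, $V\otimes V\cong\kk[a,b]/(a^4,b^4)$ with $e_j$ acting as $a+b$, and the cokernel has weights $-6,-4,-2,0$.
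\end{proof}

\begin{Remark}
Suppose that $\beta=w\alpha_j$, where $w$ is a product of simple reflections other than $s_j$. The $f_i$ with $i\ne j$ kill $E_{j,r}$. So $E_{j,r}$ generates a simple module for the corresponding Levi subalgebra, contained in $\bY^+$. Its $\beta$-weight space is spanned by a Tits conjugate of $E_{j,r}$, whose $p$th power is central in $Y$ by Theorem~\ref{central}. The Lyndon root vectors of type $C$ in \cite{CHH1} have this form, up to units and a translation of $u$. This gives the centrality conjectured there.
\end{Remark}

\subsection{\boldmath Type $A$}
Let $\Phi=A_{n-1}$ with its usual ordering, and let $p$ be arbitrary. Over $\Q$, comparing with \cite[Theorem 5.2]{BK1} identifies the Yangian of $\gl_n$ with $\bY_{0,\{1\}}$. Its Gauss factors $D_1(u)$, $D_{i+1}(u)D_i(u)^{-1}$, $E_i(u)$, $F_i(u)$ correspond to our $D_1(-u)$, $H_i(-u)$, $-E_i(-u)$, $-F_i(-u)$. The RTT generators are integer polynomials in the coefficients of these series, so they lie in $\cY_{0,\{1\}}$. The resulting map from the algebra $Y_n$ of \cite{BT} to $Y_{0,\{1\}}$ is an isomorphism on associated graded algebras, hence an isomorphism. It identifies $SY_n$ with $Y_{0,\varnothing}$, by \cite[Theorem 6.1]{BT}.

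Given a shift matrix $\sigma=(s_{i,j})$, put $\mu_i:=s_{i,i+1}+s_{i+1,i}$. The map
$$
E_{i,r}\mapsto E_{i,r+s_{i,i+1}},\qquad F_{i,r}\mapsto F_{i,r+s_{i+1,i}}
$$
fixing the Cartan generators sends PBW generators to part of a system of PBW generators. So it identifies $Y_{\mu,\{1\}}$ with $Y_n(\sigma)$. Here $m=1$, and we may take $K_{\lambda_1}(-u)$ to be the quantum determinant. Theorem~\ref{main} and Corollary~\ref{free} then recover the description of the centre in \cite[Theorem 5.11 and Corollary 5.12]{BT}. The case $J=\varnothing$ supplies the primes omitted from \cite[Theorem 6.7]{BT}.

\begin{Corollary}
Suppose that $p\mid n$. In the notation of \cite{BT}, $Z(SY_n)$ is a polynomial algebra, generated by $Z_p(SY_n)$ and the coefficients of
$$
\prod_{i=1}^nD_i(u-i+1)D_1(u-i+1)^{-1}.
$$
\end{Corollary}

\begin{proof}
Here $\z$ is spanned by the identity matrix. The displayed series is $K_\lambda(-u)$ for a null $\lambda$ which maps to that matrix. Apply Theorem~\ref{main} with $\lambda_1=\lambda$.
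\end{proof}

\subsection{Special primes}\label{special}
Let $\alpha_l$ be a long simple root adjacent to a short simple root $\alpha_s$, and let $d:=d_l$. One might try to replace $\cY$ by a form containing the Chevalley basis and the generators $E_{i,r}/d_i$, $F_{i,r}/d_i$, so as to deform the Chevalley current algebra in characteristic $d$. With $\hbar=1$ this is impossible.

Indeed, by (\ref{factor}), $H_l(u)$ is a product of $d$ translates of $D_s(u)$ and a series commuting with $e_s$. Moreover, $e_s\cdot D_s(u)=\pm D_s(u)E_s(u)$ and $e_s^{(2)}\cdot D_s(u)=0$. Hence $e_s^{(d)}\cdot H_{l,d-1}=\pm e_s^d$. Put $\gamma:=\alpha_l+d\alpha_s$, so that $e_\gamma=\pm e_s^{(d)}\cdot e_l$. Since $e_s$ commutes with the $F_{l,r}$,
$$
[e_\gamma,F_{l,d-1}/d]=\pm e_s^{(d)}\cdot H_{l,d-1}/d=\pm e_s^d/d.
$$
So the degree zero part of such a form is larger than the enveloping algebra of the Chevalley lattice, even after localizing at the prime $d$.

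\end{document}
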